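\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathscr P}
\newcommand{\E}{\mathbb E}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}

\begin{document}

\title{An isomorphic Wigner theorem for II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wigner-type theorems recover the Jordan structure of a factor from the exact values of its transition probabilities. We prove that, for II$_1$ factors, an arbitrarily large multiplicative error can be allowed. Let $M$ and $N$ be II$_1$ factors, $M$ with separable predual, and let $0<c<1/2$. If some map from the projections of trace $c$ in $M$ to the projections of $N$ preserves transition probabilities up to a constant factor, then $M$ or its opposite embeds into an amplification of $N$. No surjectivity, continuity or measurability is assumed, and the range of $c$ is optimal. In particular, such a map into the hyperfinite factor exists only when $M$ is hyperfinite. We also prove a version of Dye's theorem for orthogonality preserving maps that retain only a fixed fraction of the trace.
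\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

By Wigner's theorem \cite{W}, a bijection of the rank-one projections on a Hilbert space that leaves the transition probabilities $\operatorname{Tr}(PQ)$ invariant comes from a unitary or an anti-unitary. Thus transition probabilities determine the algebra of observables. In this paper we ask what they determine when they are known only up to a multiplicative constant.

We write $\tau$ for the normalized trace of a II$_1$ factor $M$, $\PP(M)$ for its projection lattice, and $\PP_c(M)$ for the Grassmann space of projections of trace $c$. For $t>0$, the amplification $N^t$ of a II$_1$ factor $N$ is the corner of $M_k(N)$, $k\ge t$, cut out by a projection of normalized trace $t/k$. A \emph{Jordan embedding} is a map $\sigma_1+\sigma_2$, where $\sigma_1$ is a normal $*$-homomorphism, $\sigma_2$ is a normal $*$-anti-homomorphism, and $\sigma_1(1)+\sigma_2(1)=1$. One of the summands may vanish.

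Following work of Moln\'ar \cite{M1,M2} and Geh\'er \cite{G}, Qian, Wang, Wu and Yuan proved a Wigner theorem for semifinite factors. Its II$_1$ case reads as follows.

\begin{theorem*}[Qian, Wang, Wu and Yuan \cite{QWWY}]
Let $M$ be a II$_1$ factor and $c\in(0,1)\setminus\{1/2\}$. A map $\varphi:\PP_c(M)\to\PP_c(M)$ with $\tau(\varphi(P)\varphi(Q))=\tau(PQ)$ for all $P,Q$ is the restriction of a Jordan embedding.
\end{theorem*}

Several other hypotheses are known to give rigidity. For bijections it is enough to preserve orthogonality in both directions. This is due to Uhlhorn \cite{U} for rays and to Dye \cite{D} for projection lattices; for Grassmann spaces in semifinite factors see \cite{SSM}. For self-maps of the rays in a finite dimension at least three, one direction suffices \cite{PV,S}. Isometries are treated in \cite{Mo1,PR} and lattice isomorphisms in \cite{vN,Mo2,AK}. Alekseev and Thom \cite{AT} have shown that approximate $*$-homomorphisms of the hyperfinite factor with sufficiently small defect can be corrected.

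These results use bijectivity, an exact equality of traces or distances, or smallness of the error. We assume none of these. Say that a map $\varphi:\PP_c(M)\to\PP(N)$ has \emph{bounded distortion} if, for some $D<\infty$,
\[
D^{-1}\,\tau(PQ)\le\tau(\varphi(P)\varphi(Q))\le D\,\tau(PQ),\qquad P,Q\in\PP_c(M).
\]
The method of \cite{QWWY} is to produce an orthoadditive map and apply the Mackey--Gleason theorem \cite{BW}. It cannot work here, because $\varphi$ need not have a linear extension.

\begin{example}
Let $\psi:\PP_c(M)\to\PP_{3/4}(M)$ be any map at all. Then $\varphi(P)=P\otimes\psi(P)$ has distortion at most $2$, since $1/2\le\tau(\psi(P)\psi(Q))\le3/4$. It can be discontinuous everywhere.
\end{example}

The question is therefore whether the mere existence of $\varphi$ forces an algebraic relation between $M$ and $N$. Our main result says that it does, even under a one-sided hypothesis on commuting pairs.

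\begin{theorem}\label{main}
Let $M$ and $N$ be II$_1$ factors, $M$ with separable predual. Let $0<c<1/2$ and $\delta>0$. Suppose that a map $\varphi:\PP_c(M)\to\PP(N)$ satisfies
\begin{enumerate}
\item[(a)] $\varphi(P)\varphi(Q)=0$ whenever $PQ=0$;
\item[(b)] $\tau(\varphi(P)\varphi(Q))\ge\delta\,\tau(PQ)$ whenever $PQ=QP$.
\end{enumerate}
Then for every $\delta'\in(0,\delta)$ there is a Jordan embedding $M\to N^t$ with
\[
\delta'<t\le\frac{1-2\delta c}{1-2c}.
\]
In particular, $M$ or $M^{\mathrm{op}}$ is isomorphic to a subfactor of an amplification of $N$.
\end{theorem}

For maps defined on all projections, we obtain a form of Dye's theorem in which any fixed fraction of the trace may be lost.

\begin{theorem}\label{dye}
Let $M$, $N$ and $\delta$ be as above. Suppose that $\Phi:\PP(M)\to\PP(N)$ sends orthogonal pairs to orthogonal pairs and that $\tau(\Phi(e))\ge\delta\,\tau(e)$ for all $e$. Then for every $\delta'\in(0,\delta)$ there is a Jordan embedding $M\to qNq$, where $q$ is a projection with $\tau(q)>\delta'$.
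\end{theorem}

The bound in Theorem \ref{dye} is sharp, since a Jordan embedding into $qNq$ satisfies the hypothesis with $\delta=\tau(q)$. The next example shows that in Theorem \ref{main} neither (a), nor (b), nor the restriction on $c$ can be dropped.

\begin{example}
Let $\mathcal R$ be the hyperfinite II$_1$ factor, and let $M$ be a non-hyperfinite II$_1$ factor with separable predual. By \cite{C}, the conclusion of Theorem \ref{main} is false for $N=\mathcal R$.

(1) The canonical anticommutation relations give a real-linear map $s:M_{sa}\to\mathcal R_{sa}$ with $s(x)^2=\|x\|_2^2$ and $\tau(s(x))=0$. The projections $\varphi(P)=\frac12\big(1+s(P-c)/\sqrt{c(1-c)}\big)$ satisfy
\[
\tau(\varphi(P)\varphi(Q))=\frac{\tau(PQ)+c(1-2c)}{4c(1-c)}.
\]
For $c<1/2$ this gives (b). For $c=1/2$ the transition probabilities are preserved exactly. For $c>1/2$, even a nonzero constant map has bounded distortion.

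(2) The space $\PP_c(M)$ is second countable for $\|\cdot\|_2$. So it has open subsets $O_1,O_2,\dots$, none containing an orthogonal pair, such that each non-orthogonal pair lies in one of them. Take mutually orthogonal nonzero $p_k\in\PP(\mathcal R)$ and put $\varphi(P)=\sum_{k:\,P\in O_k}p_k$. This map preserves orthogonality in both directions.
\end{example}

In Section \ref{sec2} we show that a lattice homomorphism $\PP(M)\to\PP(N)$ yields a Jordan embedding. The main work is in Section \ref{sec3}, where we extract an exact lattice homomorphism from inequalities. There we first extend a rank inequality from commuting pairs to all pairs in a corner (Proposition \ref{trans}). We then show, by counting dimensions on a random grid, that a map which is minimal subject to this inequality preserves joins (Lemma \ref{grid} and Proposition \ref{exact}). Section \ref{sec4} contains the proofs of the two theorems and some consequences.

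\section{Lattice homomorphisms from $\PP(M)$ to $\PP(N)$}\label{sec2}

In Sections \ref{sec2} and \ref{sec3}, $M$ is a II$_1$ factor with separable predual and $N$ is any von Neumann algebra with a faithful normal tracial state $\tau$.

Let $\tN$ be the algebra of operators affiliated with $N$. It is a regular ring, and $p\mapsto p\tN$ identifies $\PP(N)$ with the lattice of its finitely generated right ideals, with sum and intersection as the operations \cite{vN}. We write $\ell(y)$ for the range projection of $y$ and put $\rk y=\tau(\ell(y))$.

In the measure topology, $\tN$ is a complete metrizable topological $*$-algebra on which $\|\cdot\|_2$ is lower semicontinuous. The numbers $d_s(y)=\tau(1_{(s,\infty)}(|y|))$ satisfy
\begin{equation}\label{dist}
d_{s+t}(y+z)\le d_s(y)+d_t(z),\qquad d_{st}(yz)\le d_s(y)+d_t(z);
\end{equation}
see \cite{FK}. For $\mathcal Y\subset\tN$ put
\[
\gamma(\mathcal Y)=\lim_{s\to\infty}\ \sup_{y\in\mathcal Y}d_s(y).
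\]
This quantity is subadditive under sums and products of sets, and it is unchanged by passing to the closure. It vanishes exactly when $\mathcal Y$ is bounded in measure.

\begin{theorem}\label{lattice}
If there is a map $L:\PP(M)\to\PP(N)$ preserving $0$, $1$, finite joins and finite meets, then there is a Jordan embedding $M\to N$.
\end{theorem}

For bijective $L$ this is due to Ayupov and Kudaybergenov \cite{AK}, building on \cite{vN,Mo2}. We need it without surjectivity, so we include a proof. The first step is von Neumann's coordinatization.

\begin{lemma}\label{ring}
Under the hypothesis of Theorem \ref{lattice}, there is a unital ring homomorphism $\sigma:\tM\to\tN$.
\end{lemma}

\begin{proof}
Write $\tM=M_3(\mathcal A)$. Identify $\PP(M)$ with the lattice of finitely generated submodules of the right module $\mathcal A^3=E_1\oplus E_2\oplus E_3$, and $\PP(N)$ with that of the right module $V=\tN$. Then $V=V_1\oplus V_2\oplus V_3$, where $V_i=L(E_i)$.

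For $x\in\mathcal A$ and $i<j$, let $\Gamma_{ij}(x)$ be the graph of $-x:E_i\to E_j$. It is a complement of $E_j$ in $E_i+E_j$. Hence $L(\Gamma_{ij}(x))$ is the graph of a module map $-\sigma_{ij}(x):V_i\to V_j$. Since $\Gamma_{ij}(1)$ is also a complement of $E_i$, the map $\sigma_{ij}(1)$ is bijective. Use $\sigma_{12}(1)$ and $\sigma_{23}(1)$ to identify $V_1$, $V_2$ and $V_3$. The identities
\begin{align*}
\Gamma_{13}(yx)&=(\Gamma_{12}(x)+\Gamma_{23}(y))\cap(E_1+E_3),\\
\Gamma_{13}(x+y)&=\big(((\Gamma_{12}(x)+E_3)\cap(\Gamma_{13}(y)+E_2))+\Gamma_{23}(1)\big)\cap(E_1+E_3)
\end{align*}
hold for graphs in any module, and $L$ preserves them. So $\sigma_{12}=\sigma_{23}=\sigma_{13}$ is a unital ring homomorphism $\mathcal A\to\operatorname{End}(V_1)$. Applying it entrywise gives $\sigma:\tM\to\operatorname{End}(V)=\tN$.
\end{proof}

Fix such a $\sigma$. It is $\mathbb Q$-linear. The function $e\mapsto\rk\sigma(e)$ on $\PP(M)$ is normalized, orthogonally additive and constant on equivalence classes, so it equals $\tau$. Thus $\sigma$ preserves rank.

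For a subfactor $M_0\subset M$ put
\[
\gamma_\sigma(M_0)=\gamma(\{\sigma(x):x\in M_0,\ \|x\|\le1\}).
\]
An element with $\|x\|_2\le C$ is the sum of an element of norm at most $k$ and one of rank at most $C^2/k^2$. Hence we get the same number if we replace the unit ball by a $\|\cdot\|_2$-ball of any positive radius.

The next lemma serves as a substitute for Maurey factorization; compare \cite{PiR} for $L^p$ with $0<p<1$.

\begin{lemma}\label{gauss}
Let $(y_j)$ be a finite or infinite sequence in $\tN$, and let $\zeta_j$ be independent standard complex Gaussian variables. Suppose that $Y=\sum_j\zeta_jy_j$ converges in measure almost surely. Put $\alpha=(1+Y^*Y)^{-1/2}$ and $\beta=(1+YY^*)^{-1/2}$. Then
\[
\E\sum_j\|\beta y_j\alpha\|_2^2\le1.
\]
\end{lemma}

\begin{proof}
By continuity of $\alpha$ and $\beta$ in measure and Fatou's lemma, we may assume that the sequence is finite and lies in $N$. Then
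\[
\frac{\partial}{\partial\bar\zeta_j}(\alpha^2Y^*)=\alpha^2y_j^*(1-Y\alpha^2Y^*)=\alpha^2y_j^*\beta^2.
\]
Gaussian integration by parts gives
\[
1\ge\E\,\tau(Y\alpha^2Y^*)=\sum_j\E\,\zeta_j\tau(y_j\alpha^2Y^*)=\sum_j\E\,\tau(y_j\alpha^2y_j^*\beta^2).\qedhere
\]
\end{proof}

We use the lemma as follows. Let $x_j\in M_0$ and $m_j\ge0$ satisfy $\sum m_j\|x_j\|_2^2\le1$, and put $y_j=m_j^{1/2}\sigma(x_j)$. Assume that the sequence is finite, or that $\sigma$ is continuous on $(M,\|\cdot\|_2)$. The sums
\[
X=\sum_j(\operatorname{Re}\zeta_j)m_j^{1/2}x_j,\qquad X'=\sum_j(\operatorname{Im}\zeta_j)m_j^{1/2}x_j
\]
converge in $L^2$ almost surely, so Lemma \ref{gauss} applies. Also $\E(\|X\|_2^2+\|X'\|_2^2)\le1$. By Markov's inequality, there is an outcome with $\|X\|_2^2+\|X'\|_2^2\le3$ and
\begin{equation}\label{sample}
\sum_jm_j\|\beta\sigma(x_j)\alpha\|_2^2\le3.
\end{equation}
Approximating the coefficients by rationals, we see that $Y$ lies in the closure of
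\[
\{\sigma(x)+i\sigma(x'):\ x,x'\in M_0,\ \|x\|_2,\|x'\|_2\le2\}.
\]
Therefore there is a set $\mathcal D(M_0)\subset\tN$, independent of the $x_j$ and $m_j$, such that
\begin{equation}\label{sample2}
\alpha^{-1},\beta^{-1}\in\mathcal D(M_0),\qquad\gamma(\mathcal D(M_0))\le2\gamma_\sigma(M_0).
\end{equation}

\begin{lemma}\label{cont}
We have $\gamma_\sigma(M)=0$. Consequently $\sigma:(M,\|\cdot\|_2)\to\tN$ is continuous and real-linear.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{amp}
\gamma_\sigma(M)\le4\gamma_\sigma(M_0)\qquad\text{whenever }M=M_n(\mathbb C)\otimes M_0.
\end{equation}
Let $e_{ij}$ be the matrix units. The operator $H=\sum_{i,j}\sigma(e_{ij})^*\sigma(e_{ij})$ satisfies $H\ge1/n$ and $H\sigma(e_{ij})=\sigma(e_{ji})^*H$. Conjugating $\sigma$ by $H^{1/2}$ does not change $\gamma_\sigma$, so we may assume that $\sigma(e_{ij})^*=\sigma(e_{ji})$.

Let $x=\sum e_{ij}x_{ij}$ be a contraction, with $x_{ij}\in M_0$. Apply \eqref{sample} to the $x_{ij}$ with weights $1/n$. The resulting $\alpha$ and $\beta$ commute with all $\sigma(e_{ij})$, so
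\[
\|\beta\sigma(x)\alpha\|_2^2=\frac1n\sum_{i,j}\|\beta\sigma(x_{ij})\alpha\|_2^2\le3.
\]
Now \eqref{amp} follows from \eqref{sample2}.

We finish with a gliding hump along matrix subalgebras, in the spirit of \cite{AK,BKS}. Suppose that $\gamma_0=\gamma_\sigma(M)>0$. Choose a sequence of commuting unital copies of $M_2(\mathbb C)$ in $M$, with matrix units $e^k_{ij}$, and let $M_{(k)}$ be the relative commutant of the first $k$ copies. Put
\[
D_k(w)=e^k_{21}we^k_{22}+e^k_{11}we^k_{21}.
\]
For $z\in M_{(k)}$ we have $D_k(z)=0$ and $D_k(e^k_{12}z)=z$.

Suppose that $z_1,\dots,z_{k-1}$ have been chosen, and let $x_k=\sum_{j<k}e^j_{12}z_j$. By \eqref{dist}, there is $s_k$ such that
\[
d_{s_k}\big(\sigma(D_k(w-x_k))\big)\le2d_k(\sigma(w))+\gamma_0/10\qquad\text{for all }w\in M.
\]
By \eqref{amp} and $\mathbb Q$-linearity, we can choose $z_k\in M_{(k)}$ with $\|z_k\|\le2^{-k}$ and $d_{s_k}(\sigma(z_k))\ge\gamma_0/5$. The element $x=\sum_ke^k_{12}z_k$ satisfies $D_k(x-x_k)=z_k$. Hence $d_k(\sigma(x))\ge\gamma_0/20$ for every $k$, which is impossible.
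\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Choose nonempty finite sets $F_1\subset F_2\subset\cdots$ of unitaries in $M$, closed under adjoints, whose union is $\|\cdot\|_2$-dense in the unitary group.

\emph{Step 1: making $\sigma$ almost unitary on $F_k$.}
Let $\mu$ be the uniform measure on $F_k$. Choose $\theta\in(0,1)$ with $2|F_k|(\theta^{-1}-1)\le1/k$, and put $m=(1-\theta)\sum_{n\ge0}\theta^n\mu^{*n}$. Apply \eqref{sample} to the unitaries $u$ with weights $m(u)$, and set
\[
b_u=\sigma(u)^*\beta^2\sigma(u),\qquad H_k=\sum_um(u)b_u.
\]
After multiplication by $\alpha$ on both sides, the series converges in $L^1$ and has trace at most $3$. By \eqref{sample2} and Lemma \ref{cont}, the set $\{H_k\}$ is bounded in measure. The set of all $b_u^{-1}$, for all $u$ and $k$, is also bounded. By convexity,
\[
\tau((1+sH_k)^{-1})\le\sum_um(u)\,\tau((1+sb_u)^{-1}),
\]
and the right side tends to $0$ as $s\to\infty$, uniformly in $k$. So the $H_k$ are invertible in $\tN$, and $\{H_k^{-1}\}$ is bounded in measure.

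It follows that the homomorphisms $J_k(x)=H_k^{1/2}\sigma(x)H_k^{-1/2}$ are equicontinuous on $(M,\|\cdot\|_2)$. Since $\theta\,m*\mu\le m$, we have
\[
\frac1{|F_k|}\sum_{v\in F_k}J_k(v)^*J_k(v)\le\theta^{-1}.
\]
In particular, $J_k(v)\in N$ for $v\in F_k$. As $J_k(v^*)=J_k(v)^{-1}$, we obtain
\[
\sum_{v\in F_k}\|J_k(v)^*-J_k(v^*)\|_2^2=2\sum_{v\in F_k}\big(\|J_k(v)\|_2^2-1\big)\le\frac1k.
\]
By equicontinuity, $J_k(x)^*-J_k(x^*)\to0$ in measure for every $x\in M$.

\emph{Step 2: passing to a limit.}
Let $T=H_l^{1/2}H_k^{-1/2}$, with polar decomposition $T=w_{lk}|T|$. The operators $T^{\pm1}$ range over a bounded set, $w_{lk}$ is unitary, and $J_l(x)T=TJ_k(x)$. Write $\approx$ when a difference tends to $0$ in measure as $k,l\to\infty$. For fixed $x$,
\[
T^*TJ_k(x)=T^*J_l(x)T\approx T^*J_l(x^*)^*T=J_k(x^*)^*T^*T\approx J_k(x)T^*T.
\]
Thus $J_k(x)$ asymptotically commutes with $(1+T^*T)^{-1}$. By polynomial approximation, it asymptotically commutes with $\min(|T|,s)$ for every $s$. The same then holds for $|T|$, which differs from $\min(|T|,s)$ by an operator of uniformly small rank when $s$ is large. Hence
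\[
J_l(x)\approx w_{lk}J_k(x)w_{lk}^*.
\]

Fix a complete unitarily invariant metric for the measure topology. We can now choose $k_1<k_2<\cdots$ and unitaries $W_j\in N$ such that the maps $J_j'=W_jJ_{k_j}(\cdot)W_j^*$ satisfy $\operatorname{dist}(J'_j(x),J'_{j+1}(x))\le2^{-j}$ for $x\in F_j$. By equicontinuity, they converge pointwise on $M$ to a unital real-linear $*$-homomorphism $J$.

The map $J$ sends unitaries to unitaries, so it takes values in $N$. Write $J(i1)=i(q_1-q_2)$, where $q_1,q_2$ are projections with sum $1$. They commute with $J(M)$. Then $\sigma_1(x)=J(x)q_1$ is a $*$-homomorphism and $\sigma_2(x)=J(x^*)q_2$ is a $*$-anti-homomorphism. Both are normal, because $\tau\circ\sigma_i$ is a multiple of the trace of $M$.
\end{proof}

\section{Auxiliary results for pairs of increasing maps}\label{sec3}

For projections $p,q$ in a tracial von Neumann algebra, put
\[
[p:q]=\tau(p\vee q)-\tau(q)=\tau(p)-\tau(p\wedge q)=\rk(q^\perp p).
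\]
This number increases with $p$ and decreases with $q$. We use the following standard inequalities without comment:
\begin{gather*}
[p:r]\le[p:q]+[q:r],\qquad[p:q\wedge q']\le[p:q]+[p:q'],\\
[p\vee p':q\vee q']\le[p:q]+[p':q'].
\end{gather*}
They show in particular that $p\vee q$, $p\wedge q$ and $\rk(qp)$ are continuous along monotone nets.

A \emph{pairing} is a pair $(A,B)$ of increasing maps $\PP(M)\to\PP(N)$ such that $B(h)A(g)=0$ whenever $hg=0$. We put
\[
\rho(g,h)=\rk(B(h)A(g)),\qquad\nu(e)=\rho(e,e).
\]
The function $\rho$ is increasing in each variable. The pairing is \emph{$\lambda$-transversal} if
\[
\rho(g,h)\ge\lambda\rk(hg)\qquad\text{for all }g,h\in\PP(M).
\]
Both notions are symmetric in $A$ and $B$.

\begin{lemma}\label{tri}
Let $(A,B)$ be a pairing, let $h,g_1,\dots,g_n\in\PP(M)$, and put $h_k=h\wedge(\bigvee_{j<k}g_j)^\perp$. Then
\[
\rk\Big(h\bigvee_kg_k\Big)=\sum_k\rk(h_kg_k),\qquad
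\rk\Big(B(h)\bigvee_kA(g_k)\Big)\ge\sum_k\rho(g_k,h_k).
\]
In particular, $\nu(\sum e_k)\ge\sum\nu(e_k)$ for every orthogonal family $(e_k)$.
\end{lemma}

\begin{proof}
The first sum telescopes, since $\rk(h_kg_k)=\tau(h_k)-\tau(h_{k+1})$. For the second assertion, apply the same identity in $N$ and note that
\[
B(h)\wedge\Big(\bigvee_{j<k}A(g_j)\Big)^\perp\ge B(h_k).
\]
If the $g_k$ are orthogonal and lie under $h$, then $h_k\ge g_k$. This gives the last assertion for finite families, and monotonicity gives it in general.
\end{proof}

Fix a pairing. Our first goal is to deduce transversality on a corner from a lower bound on $\nu$. Call a nonzero projection $G$ \emph{$(\lambda,\eps)$-regular} if
\[
\lambda\tau(e)\le\nu(e)\le(\lambda+\eps)\tau(e)\qquad\text{for all }e\le G.
\]

\begin{lemma}\label{reg}
Let $E\in\PP(M)$ be nonzero, let $\lambda=\inf\{\nu(e)/\tau(e):0\ne e\le E\}$, and let $\eps>0$. Then some $G\le E$ is $(\lambda,\eps)$-regular.
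\end{lemma}

\begin{proof}
Choose $e_0\le E$ with $\nu(e_0)<(\lambda+\eps)\tau(e_0)$. Take a maximal orthogonal family of projections $e\le e_0$ with $\nu(e)>(\lambda+\eps)\tau(e)$. By Lemma \ref{tri}, its sum is not $e_0$. Let $G$ be the remainder.
\end{proof}

Let $G$ be $(\lambda,\eps)$-regular and let $K\le G$ be a projection. Put
\[
\kappa=\eps\tau(K),\qquad a(e)=a_K(e)=\ell(B(K)A(e))\quad(e\le K).
\]
The map $a$ is increasing, and $a(0)=0$. Lemma \ref{tri} gives $\tau(a(e))+\nu(K-e)\le\nu(K)$, so
\begin{equation}\label{a1}
\lambda\tau(e)\le\tau(a(e))\le\lambda\tau(e)+\kappa.
\end{equation}
If $e,f\le K$ commute, Lemma \ref{tri} applied to $e$ and $f-ef$ gives $\tau(a(e)\vee a(f))\ge\lambda\tau(e\vee f)$. Together with \eqref{a1}, this yields
\begin{equation}\label{a2}
[a(e)\wedge a(f):a(ef)]\le2\kappa.
\end{equation}
The next lemma widens an angle step by step. It is an operator version of a device familiar from Kochen--Specker arguments; see \cite{Pit}.

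\begin{lemma}\label{angle}
Let $n\ge0$ be an integer. If $g,g'\le K$ satisfy $\tau(g)=\tau(g')\le\tau(K)/4$ and $\|gg'\|\le n/(n+2)$, then
\[
\tau(a(g)\wedge a(g'))\le(4n+2)\kappa.
\]
\end{lemma}

\begin{proof}
For $n=0$ this is \eqref{a2}. Let $n\ge1$. By polar decomposition, there are partial isometries $x,y$ with a common initial projection $p$ and final projections $g,g'$ such that $b=x^*y\ge0$. Then $\|b\|=\|gg'\|$. Using functional calculus in $pMp$, put $b'=(3b-1)_+(1+b)^{-1}$, so that $\|b'\|\le(n-1)/(n+1)$.

Choose partial isometries $w_1,w_2$ with initial projection $p$ and orthogonal ranges under $K-(g\vee g')$. Define
\[
z_\pm=(x+y)\frac{b^{1/2}}{1+b}+w_1\Big(\frac{1+b'}2-\frac{2b}{1+b}\Big)^{1/2}\pm w_2\Big(\frac{1-b'}2\Big)^{1/2}.
\]
A direct computation gives
\[
z_\pm^*z_\pm=p,\qquad z_+^*z_-=b',\qquad x^*z_\pm=y^*z_\pm=b^{1/2}.
\]
So for $z=z_\pm$ the three operators $z$, $x-zb^{1/2}$ and $y-zb^{1/2}$ have mutually orthogonal ranges. The projections
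\[
e=\ell(z)+\ell(x-zb^{1/2})\ge g,\qquad f=\ell(z)+\ell(y-zb^{1/2})\ge g'
\]
therefore commute and have product $\ell(z)$. By \eqref{a2}, $[a(g)\wedge a(g'):a(\ell(z_\pm))]\le2\kappa$. Hence
\[
\tau(a(g)\wedge a(g'))\le\tau\big(a(\ell(z_+))\wedge a(\ell(z_-))\big)+4\kappa.
\]
Since $\|\ell(z_+)\ell(z_-)\|=\|b'\|$, the lemma follows by induction.
\end{proof}

The error in Lemma \ref{angle} grows as the angle shrinks. We remove this dependence by moving the configuration into a corner where $\eps$ is much smaller.

\begin{proposition}\label{trans}
If $G$ is $(\lambda,\eps)$-regular and $0<560\eps<\lambda$, then
\[
\rho(g,h)\ge(\lambda-560\eps)\rk(hg)\qquad\text{for all }g,h\le G.
\]
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$ and an integer $n$ with $\sqrt{1-\theta}\le n/(n+2)$. By Lemma \ref{reg}, there is a $(\lambda',\eps')$-regular $G'\le G$ with $\lambda'\ge\lambda$ and $\eps'=\eps/(2n+1)$.

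\emph{Step 1.} Suppose that $\tau(g)=\tau(h)=s$, where $0<s\le\tau(G')/8$, and that $ghg\ge\theta g$. Choose projections under $G$ as follows:
\begin{itemize}
\item $K_1\ge g\vee h$ of trace $2s$;
\item $K'\le G'\wedge K_1^\perp$ of trace $4s$, and $K_2\le K'$ of trace $2s$;
\item $K\ge K_1+K'$ of trace $8s$.
\end{itemize}
Let $a=a_K$ and $\kappa=8\eps s$. Put $g'=K_1-h$, so that $\|gg'\|\le\sqrt{1-\theta}$. Let $u$ be a partial isometry from $K_1$ to $K_2$, and set
\[
q=a(g)\vee a(g'),\qquad\tilde q=a(ugu^*)\vee a(ug'u^*).
\]
Since $B(K')\le B(K)$, Lemma \ref{angle} applied in $K'\le G'$ gives
\begin{equation}\label{tq}
\tau(\tilde q)\ge\tau\big(a_{K'}(ugu^*)\vee a_{K'}(ug'u^*)\big)\ge2\lambda's-(4n+2)\,4\eps's\ge2\lambda s-\kappa.
\end{equation}

Let $\Gamma=\ell(K_1+u)$ be the graph projection of $u$. It has trace $2s$, and $\|\Gamma K_i\|=2^{-1/2}\le5/7$ for $i=1,2$. Lemma \ref{angle}, applied in $K$ with $n=5$, gives
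\begin{equation}\label{graph}
\tau(a(K_i)\wedge a(\Gamma))\le22\kappa,\qquad i=1,2.
\end{equation}
For $e\in\{g,g'\}$, the projection $e\vee\Gamma$ has trace $3s$ and dominates $ueu^*$. So by \eqref{a1} and \eqref{graph},
\[
[a(ueu^*):a(e)\vee a(\Gamma)]\le(3\lambda s+\kappa)-(3\lambda s-22\kappa)=23\kappa.
\]
Since $\tilde q\le a(K_2)$, it follows that
\[
\tau(\tilde q)-22\kappa\le[\tilde q:a(\Gamma)]\le[\tilde q:q\vee a(\Gamma)]+\tau(q)\le46\kappa+\tau(q).
\]
By \eqref{tq}, $\tau(q)\ge2\lambda s-69\kappa$. As $q\le a(K_1)$, \eqref{a1} gives $[a(K_1):q]\le70\kappa$. Finally $B(h)\le B(K)$ and $B(h)A(g')=0$, so
\[
\rho(g,h)=\rk(B(h)q)\ge\rk(B(h)a(K_1))-70\kappa\ge\nu(h)-70\kappa\ge(\lambda-560\eps)s.
\]

\emph{Step 2.} Let $g,h\le G$ be arbitrary. Split the spectral projection $g_\theta=1_{[\theta,1]}(ghg)$ into finitely many projections $g_k$ that commute with $ghg$ and have trace at most $\tau(G')/8$. The projection $h_k'=\ell(hg_k)\le h$ is orthogonal to $g_j$ for $j\ne k$. It has the same trace as $g_k$, and $g_kh'_kg_k=g_khg_k\ge\theta g_k$. By Lemma \ref{tri} and Step 1,
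\[
\rho(g,h)\ge\sum_k\rho(g_k,h_k')\ge(\lambda-560\eps)\tau(g_\theta).
\]
Now let $\theta\to0$, so that $\tau(g_\theta)\to\rk(hg)$.
\end{proof}

Our second goal is to turn a transversal pairing into a lattice homomorphism. Call an increasing map $A$ \emph{upper continuous} if $A(e_k)\downarrow A(e)$ for every sequence $e_k\downarrow e$. In that case
\begin{equation}\label{uc}
[A(e\vee t):A(e)]\to0\qquad\text{as }\tau(t)\to0,\ t\in\PP(M).
\end{equation}
Indeed, if $\tau(t_j)\le2^{-j}$, then $e\vee\bigvee_{j\ge k}t_j\downarrow e$. For any increasing map $A$, define
\[
A^+(e)=\bigvee_{e_k\downarrow e}\ \bigwedge_kA(e_k),\qquad
A^-(e)=\bigwedge_{e_k\uparrow e}\ \bigvee_kA(e_k).
\]
Clearly $A^-\le A\le A^+$ and $A^+(1)=A(1)$.

\begin{lemma}\label{pm}
The maps $A^\pm$ are increasing, and $A^+$ is upper continuous. If $A$ preserves joins of pairs, so does $A^-$. If $(A,B)$ is a $\lambda$-transversal pairing, so is $(A^+,B^-)$.
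\end{lemma}

\begin{proof}
We first show that the join defining $A^+(e)$ is attained by a single sequence. It is attained by countably many sequences $(e^j_k)_k$. Passing to subsequences, assume that $\tau(e^j_k-e)\le2^{-j-k}$. Then $e_k=\bigvee_je^j_k$ decreases to $e$ and dominates all of them. Dually, the meet defining $A^-(e)$ is attained.

Let $e\le f$. If $e_k\downarrow e$ then $e_k\vee f\downarrow f$, and if $f_k\uparrow f$ then $f_k\wedge e\uparrow e$. So $A^\pm$ are increasing.

Let $f_j\downarrow e$. Choose $f_j'\ge f_j$ with $\tau(f'_j-f_j)\le2^{-j}$ and $A^+(f_j)\le A(f_j')$. Then $e_k=\bigvee_{j\ge k}f_j'$ decreases to $e$, and
\[
\bigwedge_kA^+(f_k)\le\bigwedge_kA(e_k)\le A^+(e).
\]
Thus $A^+$ is upper continuous.

If $A$ preserves joins, take sequences $e_k\uparrow e$ and $f_k\uparrow f$ attaining $A^-(e)$ and $A^-(f)$. Then $A^-(e\vee f)\le\bigvee_kA(e_k\vee f_k)=A^-(e)\vee A^-(f)$.

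Finally, let $(A,B)$ be a $\lambda$-transversal pairing. If $hg=0$ and $g_k\downarrow g$, then $h\wedge g_k^\perp\uparrow h$. This shows that $B^-(h)A^+(g)=0$. For arbitrary $g$ and $h$, let $h_k\uparrow h$ attain $B^-(h)$. Then
\[
\rk(B^-(h)A^+(g))\ge\rho(g,h_k)\ge\lambda\rk(h_kg)\to\lambda\rk(hg).\qedhere
\]
\end{proof}

The next lemma is the key step. It says that we lose no transversality by cutting $A(e)$ down so as to enforce one join relation.

\begin{lemma}\label{grid}
Let $(A,B)$ be a $\lambda$-transversal pairing with $\lambda>0$ and $A$ upper continuous. Let $e\le f\vee f'$, and put $p=A(e)\wedge(A(f)\vee A(f'))$. Then
\[
\rk(B(h)p)\ge\lambda\rk(he)\qquad\text{for all }h\in\PP(M).
\]
\end{lemma}

\begin{proof}
Let $m$ be a positive integer, and put $r=m^2$ and $n=m^3$. Choose partial isometries $v_1,\dots,v_n\in M$ with a common initial projection of trace $1/n$ and with $\sum v_kv_k^*=1$. Write $e=fy+f'z$ with $y,z\in\tM$, and put $y_k=fyv_k$ and $z_k=f'zv_k$. Then
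\[
\bigvee_k\ell(y_k+z_k)=e.
\]
Every element of the additive group generated by the $y_k$ and $z_k$ has rank at most $1/n$.

Abelian groups have F{\o}lner sets. So the group generated by the $y_k$ contains a nonempty finite set $\Lambda$ with $|(\Lambda+y_k)\setminus\Lambda|\le r^{-2}|\Lambda|$ for all $k$. Choose $\Lambda'$ in the same way for the $z_k$. Let $Y_0,\dots,Y_r\in\Lambda$ and $Z_0,\dots,Z_r\in\Lambda'$ be independent and uniformly distributed. Consider the grid of projections
\[
a_{ij}=A(\ell(Y_i+Z_j)),\qquad0\le i,j\le r.
\]
Adjoining its entries one at a time, we see that
\[
\sum_{i,j}\Big[a_{ij}:\bigvee_{(i',j')\ne(i,j)}a_{i'j'}\Big]\le\tau\Big(\bigvee_{i,j}a_{ij}\Big)\le1.
\]
The law of the grid is invariant under permutations of rows and of columns. Hence each term of this sum has expectation at most $r^{-2}$.

Put
\[
t=\bigvee_{i=1}^r\big(\ell(Y_i)\vee\ell(Z_i)\big),\qquad U=A(f\vee t)\vee A(f'\vee t),\qquad X=Y_0+Z_0.
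\]
Then $\tau(t)\le2r/n=2/m$. We have $\ell(Y_i+Z_j)\le f\vee t$ if $j\ge1$, and $\ell(Y_i+Z_j)\le f'\vee t$ if $i\ge1$. So $U$ dominates all $a_{ij}$ with $(i,j)\ne(0,0)$, and therefore
\[
\E\,[A(\ell(X)):U]\le r^{-2}.
\]

The projection $U$ is independent of $(Y_0,Z_0)$. Translating this pair by $(y_k,z_k)$ changes the expectation of a $[0,1]$-valued function by at most $2r^{-2}$. Thus the projections $g_k=\ell(X+y_k+z_k)$ satisfy $\E\,[A(g_k):U]\le3r^{-2}$. Sum over $k$, and fix an outcome for which $R=\bigvee_kA(g_k)$ satisfies
\[
[R:U]\le3n/r^2=3/m.
\]
We also have $R\le A(e\vee\ell(X))$ and $\rk X\le1/n$. Hence
\begin{align*}
[R:p]\le{}&[A(e\vee\ell(X)):A(e)]+3/m\\
&+[A(f\vee t):A(f)]+[A(f'\vee t):A(f')],
\end{align*}
which tends to $0$ as $m\to\infty$ by \eqref{uc}.

On the other hand, $g=\bigvee_kg_k$ satisfies $e\le g\vee\ell(X)$. By both parts of Lemma \ref{tri} and transversality,
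\[
\rk(B(h)R)\ge\lambda\rk(hg)\ge\lambda\big(\rk(he)-1/n\big).
\]
Since $\rk(B(h)p)\ge\rk(B(h)R)-[R:p]$, the lemma follows on letting $m\to\infty$.
\end{proof}

\begin{proposition}\label{exact}
Let $(A,B)$ be a $\lambda$-transversal pairing with $\lambda>0$. Then there are a projection $q\in N$ with $\lambda\le\tau(q)\le\nu(1)$ and a lattice homomorphism $\PP(M)\to\PP(qNq)$ preserving zero and the identity.
\end{proposition}

\begin{proof}
Consider the increasing upper continuous maps $S\le A^+$ for which $(S,B^-)$ is $\lambda$-transversal. By Lemma \ref{pm}, $A^+$ is one of them. The pointwise infimum of a chain of such maps is again such a map. By Zorn's lemma, there is a minimal one, say $S$.

We claim that $S$ preserves joins. Fix $f,f'$ and let $E=f\vee f'$. For $e\in\PP(M)$ put
\[
\hat e=f+\big((e\vee E)-E\big),\qquad S'(e)=S(e)\wedge\big(S(\hat e)\vee S(f')\big).
\]
The map $e\mapsto\hat e$ is increasing and upper continuous, and hence so is $S'$. Since $e\le\hat e\vee f'$, Lemma \ref{grid} shows that $(S',B^-)$ is $\lambda$-transversal. By minimality, $S'=S$. Evaluating at $e=E$ gives $S(f\vee f')=S(f)\vee S(f')$.

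Now repeat the argument, starting from the pairing $(B^-,S)$. We obtain a join-preserving map $B_1\le(B^-)^+$ such that $(B_1,S^-)$ is $\lambda$-transversal. By Lemma \ref{pm}, $A_1=S^-$ also preserves joins. Note that $A_1(1)\le A(1)$ and $B_1(1)\le B(1)$. Put
\[
Z=A_1(1)\wedge B_1(1)^\perp,\qquad L(e)=A_1(e)\vee Z,\qquad L'(e)=A_1(1)\wedge B_1(e^\perp)^\perp.
\]
Then $Z\le L(e)\le L'(e)\le A_1(1)$. The map $L$ preserves joins and $L'$ preserves meets, so
\[
L(e)\vee L(e^\perp)=A_1(1),\qquad L'(e)\wedge L'(e^\perp)=Z.
\]
Both pairs $(L(e),L(e^\perp))$ and $(L'(e),L'(e^\perp))$ therefore have join $A_1(1)$ and meet $Z$. Comparing traces gives $L=L'$.

Thus $e\mapsto L(e)-Z$ is a lattice homomorphism into $\PP(qNq)$ preserving zero and the identity, where $q=A_1(1)-Z$. Finally, $\tau(q)=\rk(B_1(1)A_1(1))$ lies between $\lambda$ and $\nu(1)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{dye}}\label{sec4}

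The preceding sections combine as follows.

\begin{proposition}\label{core}
Let $(A,B)$ be a pairing with $\nu(e)\ge\delta\tau(e)$ for all $e\in\PP(M)$, and let $0<\delta'<\delta$. Then there are nonzero projections $G\in M$ and $q\in N$ and a Jordan embedding $GMG\to qNq$ such that
\[
\delta'<\frac{\tau(q)}{\tau(G)}\le\nu(1).
\]
\end{proposition}

\begin{proof}
Let $\lambda=\inf_{e\ne0}\nu(e)/\tau(e)$, so that $\delta\le\lambda\le\nu(1)$. Choose $\eps>0$ with $\lambda-560\eps>\delta'$.

There is a $(\lambda,\eps)$-regular $G$ with $\nu(G)\le\nu(1)\tau(G)$. If $\lambda<\nu(1)$, decrease $\eps$ so that $\lambda+\eps\le\nu(1)$ and use Lemma \ref{reg}. If $\lambda=\nu(1)$, superadditivity forces $\nu=\lambda\tau$, and we take $G=1$.

Give $GMG$ its normalized trace. By Proposition \ref{trans}, the restriction of the pairing to $GMG$ is transversal with constant $(\lambda-560\eps)\tau(G)$. Proposition \ref{exact} gives a lattice homomorphism $\PP(GMG)\to\PP(qNq)$ with $\delta'\tau(G)<\tau(q)\le\nu(G)$. Now apply Theorem \ref{lattice}.
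\end{proof}

If $N$ is a II$_1$ factor, we can amplify both summands of a Jordan embedding $GMG\to qNq$ by $1/\tau(G)$. This gives a Jordan embedding $M\to N^t$ with $t=\tau(q)/\tau(G)$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix orthogonal projections $F,F'\in\PP_c(M)$, and let $W=1-F-F'$. Then $\tau(W)=1-2c>0$. For $e\le W$ put
\begin{align*}
A(e)&=\bigvee\{\varphi(P):P\in\PP_c(M),\ P\le F+e\},\\
B(e)&=\bigvee\{\varphi(Q):Q\in\PP_c(M),\ Q\le F'+e\}.
\end{align*}
By (a), this is a pairing on $WMW$.

Let $e\le W$ with $\tau(e)\le c$. Choose $P,Q\in\PP_c(M)$ with $e\le P\le F+e$ and $e\le Q\le F'+e$. Then $PQ=QP=e$, and (b) gives
\[
\nu(e)\ge\rk(\varphi(Q)\varphi(P))\ge\|\varphi(Q)\varphi(P)\|_2^2\ge\delta\tau(e).
\]
By superadditivity, this inequality holds for all $e\le W$.

Next, $A(0)=\varphi(F)$ is orthogonal to $B(W)$, and $B(0)=\varphi(F')$ is orthogonal to $A(W)$. Both have trace at least $\delta c$ by (b). Hence
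\[
\nu(W)\le\tau(A(W)-A(0))\le1-2\delta c.
\]
Apply Proposition \ref{core} to $WMW$ with its normalized trace. In terms of the trace of $M$, we obtain $G\le W$ and a Jordan embedding $GMG\to qNq$ with
\[
\delta'<\frac{\tau(q)}{\tau(G)}\le\frac{\nu(W)}{\tau(W)}\le\frac{1-2\delta c}{1-2c}.
\]
Amplification completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{dye}]
Put $A(e)=B(e)=\bigvee_{f\le e}\Phi(f)$. This is a pairing with $\nu(e)=\tau(A(e))\ge\delta\tau(e)$ and $\nu(1)\le1$. Proposition \ref{core} and amplification give a Jordan embedding $M\to N^t$ with $\delta'<t\le1$. For such $t$, the factor $N^t$ is a corner of $N$ of trace $t$.
\end{proof}

\begin{corollary}\label{equiv}
Let $M$ and $N$ be II$_1$ factors, $M$ with separable predual, and let $0<c<1/2$. The following are equivalent.
\begin{enumerate}
\item For some $k$, there is a map $\PP_c(M)\to\PP(M_k(N))$ of bounded distortion.
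\item $M$ or $M^{\mathrm{op}}$ embeds into an amplification of $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main} shows that (1) implies (2). Conversely, regard $N^t$ as a corner of $M_k(N)$ for $k\ge t$. An embedding or anti-embedding of $M$ into $N^t$ then multiplies all transition probabilities by $t/k$.
\end{proof}

\begin{corollary}
Let $0<c<1/2$, and consider II$_1$ factors with separable predual.
\begin{enumerate}
\item A map $\PP_c(M)\to\PP(\mathcal R)$ of bounded distortion exists if and only if $M\cong\mathcal R$.
\item If $M$ has property \textup{(T)} and $N$ is a free group factor, then there is no map $\PP_c(M)\to\PP(N)$ of bounded distortion.
\item No factor $N$ admits maps $\PP_c(M)\to\PP(N)$ of bounded distortion for all $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from Corollary \ref{equiv} and the theorems of Connes \cite{C} and Connes--Jones \cite{CJ}. For (3), note that $N^t\subset N^t\mathbin{\bar\otimes}\mathcal R\cong N\mathbin{\bar\otimes}\mathcal R$. If such an $N$ existed, then $N\mathbin{\bar\otimes}N^{\mathrm{op}}\mathbin{\bar\otimes}\mathcal R$ would contain every II$_1$ factor with separable predual. This contradicts Ozawa's theorem \cite{O}.
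\end{proof}

We do not know whether the last assertion of Theorem \ref{main} remains true when (b) is weakened to $\inf_P\tau(\varphi(P))>0$.

\begin{thebibliography}{99}

\bibitem{AT} Alekseev, V., Thom, A.: The hyperfinite II$_1$-factor is Ulam stable, arXiv:2606.07369.

\bibitem{AK} Ayupov, Sh., Kudaybergenov, K.: Ring isomorphisms of Murray--von Neumann algebras, arXiv:2010.01627.

\bibitem{BKS} Ber, A., Kudaybergenov, K., Sukochev, F.: Derivations of Murray--von Neumann algebras, J. Reine Angew. Math. 791 (2022).

\bibitem{BW} Bunce, L. J., Wright, J. D. M.: The Mackey--Gleason problem, Bull. Amer. Math. Soc. 26, 288--293 (1992).

\bibitem{C} Connes, A.: Classification of injective factors, Ann. of Math. 104, 73--115 (1976).

\bibitem{CJ} Connes, A., Jones, V.: Property T for von Neumann algebras, Bull. London Math. Soc. 17, 57--62 (1985).

\bibitem{D} Dye, H. A.: On the geometry of projections in certain operator algebras, Ann. of Math. 61, 73--89 (1955).

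\bibitem{FK} Fack, T., Kosaki, H.: Generalized $s$-numbers of $\tau$-measurable operators, Pacific J. Math. 123, 269--300 (1986).

\bibitem{G} Geh\'er, G. P.: Wigner's theorem on Grassmann spaces, J. Funct. Anal. 273, 2994--3001 (2017).

\bibitem{M1} Moln\'ar, L.: Wigner-type theorem on symmetry transformations in type II factors, Internat. J. Theoret. Phys. 39, 1463 (2000).

\bibitem{M2} Moln\'ar, L.: Transformations on the set of all $n$-dimensional subspaces of a Hilbert space preserving principal angles, Comm. Math. Phys. 217, 409--421 (2001).

\bibitem{Mo1} Mori, M.: Isometries between projection lattices of von Neumann algebras, arXiv:1805.04660.

\bibitem{Mo2} Mori, M.: Lattice isomorphisms between projection lattices of von Neumann algebras, arXiv:2006.08959.

\bibitem{vN} von Neumann, J.: Continuous Geometry, Princeton University Press (1960).

\bibitem{O} Ozawa, N.: There is no separable universal II$_1$-factor, Proc. Amer. Math. Soc. 132, 487--490 (2004).

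\bibitem{PV} Pankov, M., Vetterlein, T.: A geometric approach to Wigner-type theorems, arXiv:2012.02063.

\bibitem{PiR} Pisier, G., Ricard, \'E.: The non-commutative Khintchine inequalities for $0<p<1$, arXiv:1412.0222.

\bibitem{Pit} Pitowsky, I.: Infinite and finite Gleason's theorems and the logic of indeterminacy, J. Math. Phys. 39, 218--228 (1998).

\bibitem{PR} Plevnik, L., Rani, J.: Schatten isometries of Grassmann spaces, arXiv:2611.19919.

\bibitem{QWWY} Qian, W., Wang, L., Wu, W., Yuan, W.: Wigner-type theorem on transition probability preserving maps in semifinite factors, J. Funct. Anal. 276 (2019).

\bibitem{S} \v{S}emrl, P.: Wigner symmetries and Gleason's theorem, arXiv:2106.06182.

\bibitem{SSM} Shi, W., Shen, J., Ma, M.: Ortho-isomorphisms of Grassmann spaces in semifinite factors. See also the account in Ma, M., Shi, W.: Ortho-isomorphisms of von Neumann algebras, arXiv:2509.14697.

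\bibitem{U} Uhlhorn, U.: Representation of symmetry transformations in quantum mechanics, Ark. Fys. 23, 307--340 (1963).

\bibitem{W} Wigner, E. P.: Gruppentheorie und ihre Anwendung auf die Quantenmechanik der Atomspektren, Vieweg (1931).

\end{thebibliography}

\end{document}
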